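\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u_\ep}
\newcommand{\om}{\Omega}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}

\title[Mass conserving Allen-Cahn equation with general data]
{Generation and motion of interfaces for the mass conserving Allen-Cahn equation with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mass conserving Allen-Cahn equation of Rubinstein and Sternberg for initial data which are independent of the small parameter $\ep$. We prove the scenario in three stages that they derived formally in 1992. A layer of thickness $\mathcal O(\ep)$ first appears around a level set of the datum. It then travels at a speed of order $1/\ep$, and may form corners or change its topology. After a time $\mathcal O(\ep|\ln\ep|)$ the interfacial energy is bounded. The solutions then converge along subsequences, globally in time and in every dimension, to a generalized volume preserving mean curvature flow, which coincides with the classical flow whenever the latter exists. This flow starts from an explicit parallel set of the level set. The proof relies on an exact change of unknown, which produces an equation whose multiplier is nonlocal and local.
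\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Setting of the problem.} We are concerned with the equation
\begin{equation}\label{RS}
\partial_t\ue=\Delta\ue+\frac1{\ep^2}\big(f(\ue)-\mu_\ep(t)\big),\qquad
\mu_\ep(t):=\int_\om f(\ue)\,dx,
\end{equation}
in $\om\times(0,\infty)$, together with the conditions
\begin{equation}\label{data}
\partial_\nu\ue=0\quad\text{on }\partial\om\times(0,\infty),\qquad \ue(\cdot,0)=u_0 .
\end{equation}
The domain $\om\subset\R^N$, $N\ge2$, is smooth, bounded and convex, and we normalize $|\om|=1$. The nonlinearity is
$$
f(u)=-W'(u)=u-u^3,\qquad W(u)=\tfrac14(1-u^2)^2 .
$$
The mass $m:=\int_\om u_0$ is conserved. The datum is {\it not prepared}: it does not depend on $\ep$ and has no transition layer. We assume that
\begin{equation}\label{H1}
u_0\in C^2(\overline\om),\quad \partial_\nu u_0=0,\quad |\{u_0=\xi\}|=0\ \text{ for all }\xi\in\R,\quad |m|<1/\sqrt3 .
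\end{equation}
The last condition says that $f'(m)>0$, so that the homogeneous mixture is unstable.

Rubinstein and Sternberg \cite{RS} introduced \eqref{RS} and predicted, by formal expansions, the following behavior as $\ep\to0$. On the time scale $\ep^2$ diffusion is negligible and two phases separate. Their values are in general different from $\pm1$, so the interface is not in equilibrium. On the time scale $\ep$ it moves with a spatially constant velocity, until the two values reach $\pm1$. On the time scale $1$ it follows the volume preserving mean curvature flow
\begin{equation}\label{VP}
V_n=-\kappa+\lambda(t),\qquad \lambda(t)=\frac1{|\Gamma_t|}\int_{\Gamma_t}\kappa ,
\end{equation}
where $V_n$ is the normal velocity and $\kappa$ the sum of the principal curvatures. Our aim is to prove this whole scenario, and in particular to identify the initial condition of \eqref{VP}.

\medskip

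\noindent{\bf Related works and comments.} For the Allen-Cahn equation without constraint, general data are well understood. Generation and classical motion of the interface were proved by Chen \cite{Che}, and the optimal thickness was obtained in \cite{AHM}. Convergence past singularities goes back to Evans, Soner and Souganidis \cite{ESS}. In that case the limit flow starts from a level set of $u_0$.

For \eqref{RS} the three stages have been studied separately. The nonlocal ordinary differential equation of the first stage is analyzed in \cite{BaSe,HMNW1}. Hilhorst, Matano, Nguyen and Weber \cite{HMNW2} proved that a layer of thickness $\mathcal O(\ep^\gamma)$, $0<\gamma\le1$, is generated, with $\gamma=1$ in some cases. Okada \cite{Oka} justified the second stage for prepared data and smooth fronts. The third stage was justified for prepared data by Bronsard and Stoth \cite{BrSt} in the radial case, by Chen, Hilhorst and Logak \cite{CHL} for classical flows, and by Laux and Simon \cite{LS} under an assumption of convergence of the energies. Prepared data are also required in the work of Alfaro and Alifrangis \cite{AA} on the equation of \cite{BB}, whose multiplier is nonlocal and local, and in \cite{KL,Tak} for related multipliers. To our knowledge, no previous result connects an unprepared datum of \eqref{RS} to the flow \eqref{VP}.

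Two ideas make this possible. The first is to measure $\ue$ relative to two spatially constant solutions of the equation in which $\mu_\ep$ is frozen. This turns \eqref{RS} exactly into an equation of the type considered in \cite{AA,BB}, coupled with one scalar differential equation. The multiplier then acts only inside the layer.

The second idea concerns the energy, which is initially of order $1/\ep$. The fast front may become singular, and our sub- and super-solutions then locate it only within a distance of order $\sqrt\ep$. This does not prevent many interfaces from piling up. However, all of them would have to travel with the front, and we show that this would dissipate more energy than is available (Section \ref{s:energy}).

We also use several known devices: the barriers of \cite{Che,AHM} built on the flow of the reaction term, those of Fife and McLeod \cite{FM}, the gradient bound of \cite{ESS,Ilm}, and the estimate of the multiplier of \cite{BrSt,Che2}.

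\section{Statement of the results}\label{s:results}

\noindent{\bf The threshold.} For $\xi\in\R$, let $Y(\tau,\xi)$ solve
\begin{equation}\label{ODE}
\partial_\tau Y=f(Y)-\int_\om f\big(Y(\tau,u_0(x))\big)\,dx,\qquad Y(0,\xi)=\xi .
\end{equation}
Convergence results for \eqref{ODE} can be found in \cite{BaSe,HMNW1}. We also need the strict stability of both limit values, so we shall give a complete proof of the next statement.

\begin{lem}[Phase separation]\label{l:ode}
Assume \eqref{H1}. There are $a\in(\min u_0,\max u_0)$, $\alpha_*<-1/\sqrt3$ and $\beta_*>1/\sqrt3$, with $f(\alpha_*)=f(\beta_*)$, such that, as $\tau\to\infty$,
$$
Y(\tau,\xi)\to\alpha_*\ \text{ if }\xi<a,\qquad Y(\tau,\xi)\to\beta_*\ \text{ if }\xi>a .
$$
\end{lem}

We make the usual nondegeneracy assumption at the threshold:
\begin{equation}\label{H2}
\Gamma_0:=\{u_0=a\}\subset\om,\qquad \nabla u_0\ne0\ \text{ on }\Gamma_0 .
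\end{equation}

\noindent{\bf The intermediate motion.} Let $d_0$ be the signed distance to $\Gamma_0$, positive where $u_0>a$, and set
$$
\Theta(r):=2\,|\{x\in\om:\ d_0(x)>-r\}|-1 .
$$
We define $r_*$ and $\om_0^\pm$ by
\begin{equation}\label{rstar}
\Theta(r_*)=m,\qquad \om_0^\pm:=\{x\in\overline\om:\ \pm(d_0(x)+r_*)>0\}.
\end{equation}
For $|\theta|\le1$, let $(S(\theta),B(\theta))$ be the unique solution of
$$
B^2+3S^2=1,\qquad S+\theta B=m,\qquad B>0 .
$$
Then $f(S+B)=f(S-B)$, and a function equal to $S\pm B$ on sets of measure $(1\pm\theta)/2$ has mass $m$. Let $\bar r(\sigma)$ solve
\begin{equation}\label{eikonal}
\frac{d\bar r}{d\sigma}=3\sqrt2\;S(\Theta(\bar r)),\qquad \bar r(0)=0 .
\end{equation}
Since $S$ is decreasing and $S(m)=0$, $\bar r$ tends monotonically to $r_*$.

\medskip

\noindent{\bf The flow \eqref{VP}.} The sets $\om_0^\pm$ need not be smooth, and \eqref{VP} may develop singularities. We therefore use comparison with smooth fronts, as in Barles and Souganidis \cite{BaSo}, the multiplier being frozen, as in Kim and Kwon \cite{KK}.

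\begin{defi}\label{d:flow}
A {\it generalized solution} of \eqref{VP} consists of disjoint, relatively open sets $\om_t^\pm\subset\overline\om$, $t\ge0$, and of a function $\lambda\in L^2_{loc}([0,\infty))$, with the following properties, where $\Lambda(t):=\int_0^t\lambda$.
\begin{itemize}
\item[(a)] $|\om_t^\pm|=(1\pm m)/2$ for almost every $t$.
\item[(b)] Let $\varphi$ be continuous on $\overline\om\times[t_0,t_0']$. Suppose that, near $\{\varphi=0\}$, the function $\varphi\mp\Lambda$ is of class $C^{2,1}$ and
$$
|\nabla\varphi|=1,\qquad\partial_t(\varphi\mp\Lambda)<\Delta\varphi,\qquad \partial_\nu\varphi<0\ \text{ on }\partial\om .
$$
If $\{\varphi(\cdot,t)\ge0\}\subset\om_t^\pm$ for $t=t_0$, then the same holds for all $t\in[t_0,t_0']$.
\end{itemize}
\end{defi}

\noindent{\bf Main results.} From now on \eqref{H1} and \eqref{H2} are in force, and $\ue$ solves \eqref{RS}--\eqref{data}.

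\begin{thm}[Generation and intermediate motion]\label{t:gen}
\ 
\begin{itemize}
\item[(i)] There are $a_\ep\to a$ and $t_1=\mathcal O(\ep^2|\ln\ep|)$ with the following property. For every $\eta>0$ there is $C>0$ such that, for small $\ep$,
$$
|\ue(x,t_1)-\beta_*|\le\eta\ \text{ if }u_0(x)\ge a_\ep+C\ep,\qquad
|\ue(x,t_1)-\alpha_*|\le\eta\ \text{ if }u_0(x)\le a_\ep-C\ep .
$$
\item[(ii)] If $r_*\ne0$ then, for every $\sigma>0$,
$$
\ue(\cdot,\ep\sigma)\to(S\pm B)\big(\Theta(\bar r(\sigma))\big)\quad\text{locally uniformly in }\{\pm(d_0+\bar r(\sigma))>0\}.
$$
\end{itemize}
\end{thm}

\begin{thm}[Energy estimate]\label{t:energy}
There is $C>0$ such that, for small $\ep$,
$$
\int_\om\Big(\frac\ep2|\nabla\ue|^2+\frac1\ep W(\ue)\Big)(x,t)\,dx\le C\qquad\text{for all }t\ge C\ep|\ln\ep| .
$$
\end{thm}

\begin{thm}[Convergence]\label{t:conv}
\ 
\begin{itemize}
\item[(i)] Every sequence $\ep\to0$ has a subsequence for which there is a generalized solution of \eqref{VP}, starting from the sets $\om_0^\pm$ of \eqref{rstar}, such that
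$$
\ue(\cdot,t)\to\pm1\quad\text{locally uniformly in }\om_t^\pm,\quad\text{for every }t>0 .
$$
Moreover $\ue$ converges in $C_{loc}((0,\infty);L^1(\om))$ to a function
$$
\tilde u\in C^{1/2}([0,\infty);L^1(\om))\cap L^\infty(0,\infty;BV(\om;\{\pm1\})),
$$
and $\tilde u(\cdot,0)=\pm1$ in $\om_0^\pm$.
\item[(ii)] Suppose that $\om_0^\pm$ are the two sides of a smooth closed hypersurface, and let $\Gamma^*_t\subset\om$, $0\le t\le T$, be a smooth solution of \eqref{VP} starting from it. Then, for $t\le T$, the sets $\om_t^\pm$ of any generalized solution starting from $\om_0^\pm$ are the two sides of $\Gamma^*_t$. In particular the whole family $\ue$ converges on $(0,T]$.
\end{itemize}
\end{thm}

\begin{rem}
One has $r_*=0$ if and only if $(\alpha_*,\beta_*)=(-1,1)$. In all other cases the flow \eqref{VP} does not start from the level set $\Gamma_0$, but from a parallel set at distance $|r_*|$. This distance may exceed the reach of $\Gamma_0$, and the front may meet $\partial\om$.
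\end{rem}

\begin{rem}
The cubic form of $f$ is essential to our method. The convexity of $\om$ is used for the gradient bound and for radial barriers, and the same proofs apply on a flat torus. Outside the situation of Theorem \ref{t:conv} (ii) we do not claim that the generalized solution is unique.
\end{rem}

\noindent{\bf Organization of the paper.} Section \ref{s:prelim} contains the change of unknown and the barriers. Lemma \ref{l:ode} and the generation of the layer are proved in Section \ref{s:gen}, and the intermediate motion in Section \ref{s:inter}. Sections \ref{s:energy} and \ref{s:conv} are devoted to Theorems \ref{t:energy} and \ref{t:conv}.

\section{Preliminaries}\label{s:prelim}

We write $u,\mu$ for $\ue,\mu_\ep$, and $\int$ for the integral over $\om$. We set $\tau=t/\ep^2$ and regard functions of time as functions of either variable. A dot stands for $\partial_\tau$, and a prime on a function of time for $d/dt$. The constants $c,C>0$ do not depend on $\ep$, which is always small enough.

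\subsection{An equation with a nonlocal and local multiplier}\label{ss:change}

Let $\alpha,\beta$ be the solutions of $\dot y=f(y)-\mu$ with $\alpha(0)=\min u_0-1$ and $\beta(0)=\max u_0+1$. Once $\mu$ is regarded as given, the comparison principle applies and gives $\alpha<u<\beta$. We define $w\in(-1,1)$ by
$$
u=s+bw,\qquad s:=\frac{\alpha+\beta}2,\quad b:=\frac{\beta-\alpha}2,\qquad\text{and we set }\ \theta:=\int w .
$$
Expanding the cubic and using the conservation of mass, we find the closed system
\begin{gather}
\dot w=\ep^2\Delta w+F(w),\qquad F(w):=(1-w^2)(b^2w+3bs),\label{w}\\
\dot b=b\,\Xi,\qquad \Xi:=1-b^2-3s^2,\qquad s=m-b\theta .\label{b}
\end{gather}
For fixed $\theta$, $\Xi$ is a concave quadratic polynomial in $b$. Its value at $0$ is $1-3m^2>0$ and its positive root is $B(\theta)$. Hence
\begin{equation}\label{BS}
c\le b\le C,\qquad |b-B(\theta)|+|s-S(\theta)|\le C|\Xi| .
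\end{equation}
In particular $u$ is bounded and exists globally. Since $\theta=(m-S)/\sqrt{1-3S^2}$ and $3|mS|<1$, we have $-C\le dS/d\theta\le-c$. We shall use the notation
$$
\lambda_\ep:=\frac{3\sqrt2\,s}\ep,\qquad \E:=\int\frac{\ep^2}2|\nabla u|^2+W(u),\qquad\text{so that }\ \dot\E=-\int\dot u^2 .
$$
The function $\phi:=\artanh w$ solves
\begin{equation}\label{phi}
\dot\phi=\ep^2\big(\Delta\phi-2w|\nabla\phi|^2\big)+b^2\tanh\phi+3bs .
\end{equation}

\begin{lem}[Gradient bound]\label{l:grad}
We have $2\ep^2|\nabla\phi|^2\le1+C\ep^2$ for all times. In particular $\ep|\nabla w|\le C(1-w^2)$.
\end{lem}

\begin{proof}
The function $p:=\ep^2|\nabla\phi|^2$ satisfies $\partial_\nu p\le0$, by convexity, and
$$
\dot p\le\ep^2\Delta p-4\ep^2w\nabla\phi\cdot\nabla p+2(1-w^2)\,p\,(b^2-2p).
$$
From $\dot b\le b(1-b^2)$ we get $b^2\le1+Ce^{-2\tau}$. Thus $p\le C\ep^2e^{2\tau}$, which is at most $1/2$ for $\tau\le|\ln\ep|-C$. For later times $b^2\le1+C\ep^2$, and $(1+C\ep^2)/2$ is a super-solution.
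\end{proof}

Let $q_1\in(0,1/2)$ be a small constant, to be fixed in Lemma \ref{l:barrier} and Proposition \ref{p:gen}. Fix $\chi\in C^2([-1,1])$, positive in $(-1,1)$, with $\chi(w)=1-|w|$ for $|w|\ge1/2$. We measure the size of the layer by
$$
\ell:=|\{|w|<1-q_1\}|,\qquad h:=\int\chi(w).
$$

\begin{lem}[Relaxation outside the layer]\label{l:relax}
With $C'$ independent of $q_1$,
\begin{align}
\dot h&\le-\big(2b(b-3|s|)-C'q_1\big)h+C\ell,\label{h}\\
\frac{d}{d\tau}|\Xi|&\le-2b(b-3|s|)\,|\Xi|+C|s|h .\label{Xi}
\end{align}
Moreover $|\dot b|+|\dot s|\le C(h+|\Xi|)$ and
\begin{equation}\label{Eh}
\E\le C(h+s^2+\Xi^2).
\end{equation}
\end{lem}

\begin{proof}
We have $\dot h=\int\chi'(w)F(w)-\ep^2\chi''(w)|\nabla w|^2$. The integrand is bounded by Lemma \ref{l:grad}. Where $|w|\ge1-q_1$ it is at most $-\chi(w)(1+|w|)(b^2|w|-3b|s|)$. This gives \eqref{h}. Next, $|\dot\theta|=|\int F(w)|\le Ch$, and \eqref{b} yields
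$$
\dot s=-\dot b\theta-b\dot\theta,\qquad \dot\Xi=-2b(b-3s\theta)\,\Xi+6bs\,\dot\theta .
$$
This gives \eqref{Xi} and the bound on $\dot b,\dot s$. Finally \eqref{Eh} follows from Lemma \ref{l:grad} and from $|b-1|\le C(s^2+|\Xi|)$.
\end{proof}

\subsection{Sub- and super-solutions}

With the notation of Lemma \ref{l:ode}, let $s_*:=(\alpha_*+\beta_*)/2$ and $b_*:=(\beta_*-\alpha_*)/2$. Then $s_*=S(\Theta(0))$ and $b_*=B(\Theta(0))$. The identity
\begin{equation}\label{fprime}
f'(s\pm b)=\Xi-2b(b\pm3s)
\end{equation}
shows that $c_0:=\frac12(b_*-3|s_*|)$ is positive.

Consider a time interval $I=[t_0,t_0']$ on which $b-3|s|\ge c_0$. Given $q(t_0)\in[q_1/4,q_1]$, we define $q$ and $\omega$ on $I$ by
\begin{equation}\label{q}
\dot q=-c_0^2\,q+C_0(|\Xi|+\ep^2),\qquad \omega(t):=\frac{C_0}\ep\int_{t_0}^tq\,dt' .
\end{equation}

\begin{lem}[Barriers]\label{l:barrier}
For $q_1$ small, there are constants $C_0,L$ such that the following holds for either sign. Suppose that $q\le2q_1$ on $I$. Let $\zeta\in C^{2,1}(\overline\om\times I)$ satisfy $|\nabla\zeta|\le1$, $|\zeta_t|+|\Delta\zeta|\le\ep^{-2}$, $\partial_\nu\zeta\le0$, and
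$$
|\nabla\zeta|=1,\quad \zeta_t-\Delta\zeta\le\pm\lambda_\ep-\omega'\qquad\text{where }|\zeta|<\ep^{3/4}.
$$
If $\pm w(\cdot,t_0)\ge1-q(t_0)$ on $\{\zeta(\cdot,t_0)\ge-L\ep\}$, then
$$
\pm w\ge\tanh\Big(\frac{b\zeta}{\sqrt2\,\ep}\Big)-q\qquad\text{in }\overline\om\times I .
$$
\end{lem}

\begin{proof}
Changing $(w,s)$ into $(-w,-s)$, we may take the upper sign. For $U:=\tanh(b\zeta/(\sqrt2\ep))$ we compute
\begin{multline*}
\dot U-\ep^2\Delta U-F(U)\\
=(1-U^2)\Big[\frac{b\ep}{\sqrt2}(\zeta_t-\Delta\zeta-\lambda_\ep)+b^2U(|\nabla\zeta|^2-1)+\Xi\artanh U\Big].
\end{multline*}
Where $|\zeta|\ge\ep^{3/4}$, the factor $1-U^2$ is exponentially small. Hence the right-hand side is everywhere at most
$$
-cC_0\,q\,(1-U^2)+C|\Xi|+\ep^2 .
$$
Since $F'(\pm1)\le-2c_0^2$, for small $q_1$ we also have
$$
F(U)-F(U-q)\le q\big(-c_0^2+C(1-U^2)\big).
$$
By \eqref{q}, $U-q$ is thus a sub-solution of \eqref{w} if $C_0$ is large. If $L$ is large, then $U-q\le-1$ on $\{\zeta<-L\ep\}$ at time $t_0$, so that $U-q\le w$ at that time.
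\end{proof}

\begin{cor}[Balls]\label{c:ball}
Suppose that $q\le2q_1$ on $I$. Let $x_0\in\overline\om$, and let $R\in C^1(I)$ satisfy
$$
R\ge2\ep^{3/4},\qquad |R'|\le\ep^{-3/2},\qquad R'\le\pm\lambda_\ep-\omega'-\frac{2N}R .
$$
If $\pm w(x,t_0)\ge1-q(t_0)$ for $|x-x_0|\le R(t_0)+L\ep$, then
$$
\pm w(x,t)\ge1-q(t)-Ce^{-c(R(t)-|x-x_0|)/\ep}\qquad\text{for }|x-x_0|\le R(t),\ t\in I.
$$
\end{cor}

\begin{proof}
Take for $\zeta$ the function $R(t)-|x-x_0|$, smoothed in $\{|x-x_0|<\ep^{3/4}\}$ so as to remain radially nonincreasing. By convexity $\partial_\nu\zeta\le0$. Where $|\zeta|<\ep^{3/4}$ we have $|x-x_0|\ge R/2$, hence $-\Delta\zeta\le2N/R$.
\end{proof}

\section{Generation of the interface}\label{s:gen}

\subsection{Proof of Lemma \ref{l:ode}}

The trajectories are bounded, as in subsection \ref{ss:change}. Integrals of $Y$ are understood with $\xi=u_0(x)$.

\medskip

\noindent{\bf Convergence.} The quantity $\int W(Y)$ decreases at the rate $\int\dot Y^2$. This rate is Lipschitz in $\tau$, so it tends to $0$. By Helly's theorem, every sequence $\tau_j\to\infty$ has a subsequence along which $Y$ tends to a nondecreasing function $\overline Y(\xi)$, and $f(\overline Y(u_0))$ is almost everywhere constant.

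We use the classical monotonicity of cross ratios for cubic equations. For $\xi_1<\dots<\xi_4$ and $Y_i:=Y(\tau,\xi_i)$,
$$
\frac d{d\tau}\ln\frac{(Y_3-Y_2)(Y_4-Y_1)}{(Y_3-Y_1)(Y_4-Y_2)}=(Y_2-Y_1)(Y_4-Y_3).
$$
The cross ratio is at most $1$. The right-hand side is therefore integrable and, being Lipschitz, tends to $0$. Since $u_0$ has no plateau, $\overline Y(u_0)$ cannot take three values on sets of positive measure: we could otherwise choose $\xi_2<\xi_3$ in the middle one.

Thus $\overline Y(u_0)$ is either the constant $m$, or takes two values $\bar\alpha<m<\bar\beta$ with $\bar\alpha^2+\bar\alpha\bar\beta+\bar\beta^2=1$. In the second case it is determined by $\Sigma:=\bar\alpha+\bar\beta$ and by its mass, and
$$
\int W(\overline Y)=W(m)+\tfrac14(\Sigma^2-m\Sigma+m^2-1)(1-m^2-m\Sigma).
$$
This is a nonconstant polynomial in $\Sigma$, whereas all limit points have the same energy. The set of limit points in $L^1(\om)$ is therefore finite. Being connected, it is a single point.

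Two distinct trajectories cannot converge to the same value at which $f'>0$. Hence the limit is not constant, and its values satisfy $\alpha_*\le-1/\sqrt3$ and $\beta_*\ge1/\sqrt3$. We call $a$ the location of its jump. By monotonicity, $Y(\tau,\xi)$ converges as claimed for $\xi\ne a$ in $(\min u_0,\max u_0)$. The same follows for the other $\xi$, because $f-f(\alpha_*)$ is positive below $\alpha_*$ and negative above $\beta_*$.

\medskip

\noindent{\bf Strict stability.} By symmetry it is enough to exclude $\alpha_*=-1/\sqrt3$. In that case $\beta_*=2/\sqrt3$, and $y:=Y-\alpha_*$ solves
$$
\dot y=g(y)-\int g(y),\qquad g(y):=y^2(\sqrt3-y).
$$
We have $y_a:=y(\cdot,a)\to0$. Otherwise this trajectory, together with its neighbors, would enter the basin of $\beta_*$. Let $P:=y(\cdot,\max u_0)-\sqrt3$. For large $\tau$, whenever $P>0$,
$$
\dot P\le|\{u_0<a\}|\,g(\sqrt3+P)\le-cP .
$$
Hence $P\le Ce^{-c\tau}$.

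Choose $\xi_1<a$ with $|\{\xi_1<u_0<a\}|\le\frac14|\{u_0<\xi_1\}|$, and set $y_1:=y(\cdot,\xi_1)$, $D:=y_a-y_1>0$. Then $D\to0$ and $\dot D/D\to0$, so that $D\ge e^{-o(\tau)}$. There are arbitrarily large times at which $\dot D<0$, that is $g(y_a)<g(y_1)$. At such times $y_1<0$ and $y_a\le2|y_1|$, whence $|y_1|\ge D/3$. The conservation of mass then gives
$$
0=\int_{\{u_0<a\}}y+\int_{\{u_0>a\}}(y-\sqrt3)\le-\tfrac16|\{u_0<\xi_1\}|\,D+Ce^{-c\tau},
$$
which is impossible for large $\tau$. \qed

\subsection{A layer of optimal thickness}

\begin{prop}[Generation]\label{p:gen}
There are $a_\ep\to a$ and $t_1=\mathcal O(\ep^2|\ln\ep|)$ such that, at time $t_1$,
$$
h+|\Xi|+\big|\theta+1-2|\{u_0>a_\ep\}|\big|\le C\ep,
$$
and, for every $\eta'>0$, $\pm w\ge1-\eta'$ where $\pm(u_0-a_\ep)\ge C_{\eta'}\ep$.
\end{prop}

By \eqref{BS}, $(s,b)(t_1)\to(s_*,b_*)$. Theorem \ref{t:gen} (i) follows.

\begin{proof}
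Fix a small $\eta>0$. On bounded intervals of $\tau$, Duhamel's formula and Gronwall's lemma show that $u-Y(\tau,u_0)\to0$ uniformly, and that $\alpha,\beta$ converge to two trajectories of \eqref{ODE}. By Lemma \ref{l:ode} we can fix $\tau_0$ such that the first time $\bar\tau\in[\tau_0,\infty]$ with $|b-b_*|+|s-s_*|\ge\eta$ tends to $\infty$ as $\ep\to0$.

For $\xi$ in a small neighborhood of the range of $u_0$, let $\Phi(\tau,\xi)$ solve
$$
\dot\Phi=b^2\tanh\Phi+3bs,\qquad\Phi(0,\xi)=\artanh\frac{\xi-s(0)}{b(0)},
$$
where $b$ and $s$ are frozen after $\bar\tau$. For $\tau\ge\tau_0$, a trajectory which leaves the strip $|\tanh\Phi+3s_*/b_*|\le C\eta$ never returns. For each fixed $\xi\ne a$ and small $\ep$, Lemma \ref{l:ode} shows that $\Phi(\cdot,\xi)$ leaves it, on the side given by the sign of $\xi-a$. By shooting, there is $a_\ep\to a$ such that $\overline\Phi:=\Phi(\cdot,a_\ep)$ lies in the strip for all $\tau\ge\tau_0$. For small $\eta$, $\overline\Phi$ is bounded uniformly in $\ep$. The function $G:=\Phi_\xi(\cdot,a_\ep)$ satisfies $\dot G/G=b^2\sech^2\overline\Phi\ge c$. We define $\tau_1=t_1/\ep^2$ by $G(\tau_1)=1/\ep$.

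\medskip

\noindent{\bf Estimates on $\Phi$.} The difference $\psi:=\Phi(\cdot,\xi)-\overline\Phi$ satisfies $\frac d{d\tau}|\psi|\ge c\min(|\psi|,1)$. Let $K\ge1$. The integral of $|\psi|$ over the times at which $|\psi|\le K$ is at most $C_K$. The integral of $\sech^2\Phi$ over the times at which $|\psi|\ge1$ is at most $C$. Since $\partial_\tau\ln\Phi_\xi=b^2\sech^2\Phi$, it follows that $\Phi_\xi\le CG$ always, and that $\Phi_\xi\ge G/C_K$ as long as $|\psi|\le K$. Integrating in $\xi$, we get
\begin{equation}\label{far}
|\psi|>K\quad\text{whenever}\quad|\xi-a_\ep|>KC_K/G .
\end{equation}
Moreover $|\partial_\tau(\Phi_{\xi\xi}/\Phi_\xi)|\le C\Phi_\xi$, so that $|\Phi_{\xi\xi}|\le CG\,\Phi_\xi$.

\medskip

\noindent{\bf Comparison.} We work on $0\le\tau\le\min(\bar\tau,\tau_1)$. The functions $\Phi(\tau,u_0(x)\pm K_0\ep^2G(\tau))$ satisfy the boundary condition. Inserted in \eqref{phi}, they leave the residual
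$$
\pm K_0\ep^2\dot G\,\Phi_\xi+\mathcal O(\ep^2G\,\Phi_\xi).
$$
For large $K_0$ they are therefore a super- and a sub-solution, and they enclose $\phi$. Since $\ep^2G\le1/G$, \eqref{far} shows that $\pm w\ge1-\eta'$ where $\pm(u_0-a_\ep)\ge C_{\eta'}/G$. By \eqref{H2}, $\ell\le C/G$.

For $\tau\ge\tau_0$ we have $\dot G/G\le b_*^2-9s_*^2+C\eta$, while
$$
2b_*(b_*-3|s_*|)-(b_*^2-9s_*^2)=(b_*-3|s_*|)^2>0 .
$$
If $\eta$ and $q_1$ are small, the damping rates in \eqref{h} and \eqref{Xi} thus exceed $\dot G/G$ by a positive constant. Hence $Gh$ is bounded, and then so is $G|\Xi|$. We obtain
$$
h+|\Xi|+\big|\theta+1-2|\{u_0>a_\ep\}|\big|\le C/G .
$$
By \eqref{BS}, $|b-b_*|+|s-s_*|\le C/G+o(1)$. As $\bar\tau\to\infty$, this rules out $\bar\tau\le\tau_1$, and the proposition follows.
\end{proof}

\section{The intermediate motion}\label{s:inter}

Let $d_\ep$, $\Theta_\ep$, $r_\ep$ be defined as $d_0$, $\Theta$, $r_*$, with $a_\ep$ in place of $a$. Then $d_\ep\to d_0$ and $\Theta_\ep\to\Theta$ uniformly, and $r_\ep\to r_*$. Changing $u$ into $-u$ if necessary, we assume $r_\ep\ge0$.

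The hypersurfaces $\{d_\ep=0\}$ have bounded area and satisfy a two-sided ball condition with a fixed radius $\rho_0$. By the area formula for their normal maps, $\Theta_\ep$ is Lipschitz, uniformly in $\ep$. By the coarea formula and the relative isoperimetric inequality, $d\Theta_\ep/dr\ge c$ on $[0,r_\ep]$. Hence there is $C_1$ such that
\begin{equation}\label{Sr}
\frac2{C_1}(r_\ep-r)\le S(\Theta_\ep(r))\le\frac{C_1}2(r_\ep-r)\qquad\text{for }0\le r\le r_\ep .
\end{equation}
We introduce the distance covered by the front, the distance that remains, and the accuracy that we aim at:
$$
r(t):=\int_{t_1}^t\lambda_\ep,\qquad\delta(t):=r_\ep-r(t),\qquad\rho(t):=\Big(\frac{\ep^2}{\delta(t)}\Big)^{1/3}.
$$
Let $M\ge1$ be a large constant. In this section and in the next one, $c$ and $C$ do not depend on $M$. If $r_\ep\le M\sqrt\ep$ we set $t_2:=t_1$. Otherwise $t_2$ is given by the following result.

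\begin{prop}[Location of the fast front]\label{p:fast}
Let $M$ be large and $r_\ep>M\sqrt\ep$. There is $t_2\le C\ep|\ln\ep|$ with $\delta(t_2)=M\sqrt\ep$ such that, on $[t_1,t_2]$,
\begin{gather}
\delta/C_1\le s\le C_1\delta,\qquad b-3s\ge c_0,\label{f1}\\
\pm w\ge1-q_1\quad\text{where }\pm(d_\ep+r)\ge C\rho,\label{f2}\\
h+|\theta-\Theta_\ep(r)|\le C\rho,\qquad|\Xi|\le C\delta\rho .\label{f3}
\end{gather}
\end{prop}

\begin{proof}
Define $q,\omega$ by \eqref{q}, with $t_0=t_1$ and $q(t_1)=q_1/4$. Let $[t_1,t_2]$ be the maximal interval on which \eqref{f1} holds together with
\begin{equation}\label{boot}
q\le q_1/2,\qquad\omega\le\sqrt\ep,\qquad\delta\ge M\sqrt\ep .
\end{equation}
By Proposition \ref{p:gen}, \eqref{BS} and \eqref{Sr}, all these inequalities are strict at $t_1$. On this interval
\begin{equation}\label{delta}
c\,\delta/\ep\le-\delta'\le C\delta/\ep,\qquad c\,\ep^{2/3}\le\rho\le M^{-1/3}\sqrt\ep,\qquad\rho\le M^{-4/3}\delta .
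\end{equation}
In particular $t_2\le C\ep|\ln\ep|$. We claim that
\begin{equation}\label{claim}
\pm w\ge1-q-o(1)\qquad\text{where }\pm(d_\ep+r)\ge\omega+C\rho .
\end{equation}

\noindent{\bf Growing balls.} For every $x_0$ with $d_\ep(x_0)\ge\rho_0$, Proposition \ref{p:gen} allows us to apply Corollary \ref{c:ball}, with the upper sign and
$$
R(t)=\rho_0-C\ep+r(t)-\omega(t)-4N(t-t_1)/\rho_0\ge\rho_0/2 .
$$
The union of these balls is $\{d_\ep>\rho_0-R(t)\}$. Since $\ep+t\le C\rho$, this proves \eqref{claim} with the upper sign.

\medskip

\noindent{\bf Shrinking balls.} Fix $\bar t\in[t_1,t_2]$, and write $\bar\delta=\delta(\bar t)$, $\bar\rho=\rho(\bar t)$. For $t\le\bar t$ set
$$
R_0(t):=\delta(t)-\bar\delta+\bar\rho,\qquad R(t):=R_0(t)+\omega(\bar t)-\omega(t)+\int_t^{\bar t}\frac{2N}{R_0}.
$$
Then $R\ge R_0\ge\bar\rho$ and $R'\le-\lambda_\ep-\omega'-2N/R$. Using \eqref{delta} to take $\delta$ as the variable of integration, we find
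$$
\int_{t_1}^{\bar t}\frac{dt}{R_0}\le C\ep\int_{\bar\delta}^\infty\frac{d\delta}{\delta\sqrt{\bar\rho\,(\delta-\bar\delta)}}=\frac{C\pi\ep}{\sqrt{\bar\rho\bar\delta}}=C\pi\bar\rho .
$$
Thus $R(t_1)\le r(\bar t)+\omega(\bar t)+C\bar\rho$, and $R(\bar t)=\bar\rho$. Corollary \ref{c:ball}, with the lower sign, applies around every $x_0$ such that $-d_\ep(x_0)\ge R(t_1)+C\ep$. This completes the proof of \eqref{claim}.

\medskip

\noindent{\bf Closing the estimates.} By \eqref{claim}, $\ell\le C(\omega+\rho)$. The function $\omega+\rho$ is nondecreasing, so \eqref{h} gives $h\le C(\omega+\rho)$. Next we use \eqref{Xi} and \eqref{q}. Since $|\dot\delta|\le C\ep\delta$ and $\delta\rho\ge\ep$, they yield
\begin{equation}\label{qbound}
|\Xi|\le C\delta(\omega+\rho),\qquad q\le\frac{q_1}4e^{-c_0^2(\tau-\tau_1)}+C\delta(\omega+\rho).
\end{equation}
Consequently, by \eqref{delta},
$$
\omega(t)\le C\ep+C\int_{t_1}^t(\omega+\rho)\,|\delta'|\,dt' .
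$$
We have $\int|\delta'|\,dt\le C$ and $\int\rho|\delta'|\,dt\le C\ep^{2/3}$. Gronwall's lemma gives $\omega\le C\ep^{2/3}\le C\rho$, and \eqref{f2}, \eqref{f3} follow. By \eqref{BS},
\begin{equation}\label{sb}
|s-S(\Theta_\ep(r))|+|b-B(\Theta_\ep(r))|\le C\rho\le CM^{-4/3}\delta .
\end{equation}
Along $[0,r_\ep]$ the function $S(\Theta_\ep(\cdot))$ decreases to $0$, so that $B-3S\ge2c_0-o(1)$ there. In view of \eqref{Sr}, for large $M$ all the inequalities in \eqref{f1} and \eqref{boot} are strict at $t_2$, except possibly the last one. Hence $\delta(t_2)=M\sqrt\ep$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:gen} (ii).} If $r_*\ne0$, then \eqref{delta} shows that $t_2/\ep\to\infty$. By \eqref{sb},
$$
\frac d{d\sigma}\,r(\ep\sigma)=3\sqrt2\,S\big(\Theta_\ep(r(\ep\sigma))\big)+\mathcal O(\sqrt\ep).
$$
Since $t_1/\ep\to0$, we get $r(\ep\sigma)\to\bar r(\sigma)$. By \eqref{qbound}, $q(\ep\sigma)\to0$. We conclude from \eqref{claim}, \eqref{sb} and $u=s+bw$. \qed

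\section{The energy estimate}\label{s:energy}

We prove that $\E(t_2)\le CM^2\ep$, for a suitable fixed $M$. Since $\E$ is nonincreasing, Theorem \ref{t:energy} follows. By Proposition \ref{p:gen}, \eqref{Sr} and \eqref{Eh},
\begin{equation}\label{E1}
\E(t_1)\le C(\ep+r_\ep^2).
\end{equation}
This settles the case $t_2=t_1$, and we now assume $r_\ep>M\sqrt\ep$.

Consider an interval $I=[t_0,t_0+\ep]\subset[t_1,t_2]$. By \eqref{delta}, $\delta$ and $\rho$ vary on $I$ by a bounded factor. In this section these letters denote their values at $t_0$. We set
$$
Q:=\frac{\E(t_0)+\delta^2}\ep,\qquad e:=\frac\ep2|\nabla w|^2+\frac{b^2}\ep W(w),\qquad D:=\ep\int w_t^2 .
$$

\noindent{\bf The available dissipation.} We first show that
\begin{equation}\label{avail}
\sup_I\int e+\int_ID\,dt\le CQ .
\end{equation}
The bound on $\int e$ follows from $W(w)\le C(W(u)+s^2+\Xi^2)$. For the second term we write $bw_t=u_t-s'-b'w$. We have $\ep\int_I\int u_t^2\le Q$. Moreover
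$$
\ddot\alpha=f'(\alpha)\dot\alpha-\dot\mu,\qquad |\dot\mu|\le C\|\dot u\|_{L^2},
$$
where $f'(\alpha)\le-c$ by \eqref{fprime}, and $|\dot\alpha(t_0)|\le C\rho$ by Lemma \ref{l:relax} and \eqref{f3}. Therefore
$$
\ep\int_I(\alpha')^2dt=\frac1\ep\int_I\dot\alpha^2d\tau\le\frac C\ep\big(\rho^2+\E(t_0)\big)\le CQ .
$$
The same holds for $\beta$, and \eqref{avail} is proved.

\medskip

\noindent{\bf The cost of transporting the layer.} By \eqref{f2} there is a constant $A$ such that, during $I$, the set $\{|w|<1-q_1\}$ is contained in $\{|d_\ep+r|<A\rho\}$. Let $\psi$ be the function $d_\ep(x)+r(t)$ truncated at the levels $\pm A\rho$. Then $|\nabla\psi|\le1$ and $\psi_t\ge0$. In the layer we have $\psi_t=\lambda_\ep\ge c\delta/\ep$ and $e\ge c/\ep$. Hence
$$
\int\psi_t\,e\ge c\,\delta\ell/\ep^2 .
$$
On the other hand, equation \eqref{w} gives
\begin{multline*}
\int\psi_t\,e=\frac d{dt}\int\psi e+\ep\int\psi w_t^2+\ep\int w_t\nabla\psi\cdot\nabla w\\
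-\frac{3bs}\ep\int\psi(1-w^2)w_t-\frac{2bb'}\ep\int\psi W(w).
\end{multline*}
The factor $1-w^2$ in the fourth term is what the change of unknown has gained. We use the Cauchy-Schwarz inequality and the bound $|b'|\le C\delta\rho/\ep^2$, which comes from \eqref{f3}. The last four terms are then bounded by
$$
C\Big(\rho D+\sqrt{DQ}+\frac{\delta\rho}\ep\sqrt{DQ}+\frac{\delta\rho^2}{\ep^2}Q\Big).
$$
We integrate over $I$, use \eqref{avail}, and divide by $\delta$. By \eqref{delta},
\begin{equation}\label{gain}
\frac1{\ep^2}\int_I\ell\,dt\le CQ\Big(\frac\rho\delta+\frac{\sqrt\ep}\delta+\frac\rho{\sqrt\ep}+\frac{\rho^2}\ep\Big)\le CM^{-1/3}Q .
\end{equation}

\noindent{\bf Iteration.} Integrating \eqref{h}, we get $\int_Ih\,dt\le C\ep^2\rho+C\int_I\ell\,dt$. By the monotonicity of $\E$, \eqref{Eh} and \eqref{gain},
$$
\E(t_0+\ep)\le\frac1\ep\int_I\E\,dt\le CM^{-1/3}\E(t_0)+C\delta^2 .
$$
Let $X_j$ be the value of $\E(t)/\delta(t)^2$ at $t=t_1+j\ep\le t_2$. We have shown that
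$$
X_{j+1}\le CM^{-1/3}X_j+C,
$$
and $X_0\le C$ by \eqref{E1}. We now fix $M$ so large that $CM^{-1/3}\le1/2$. Then $(X_j)$ is bounded. Using the monotonicity of $\E$ on the last, incomplete interval, we conclude that $\E(t_2)\le C\delta(t_2)^2=CM^2\ep$. \qed

\section{Convergence to the volume preserving flow}\label{s:conv}

In this section we prove Theorem \ref{t:conv}. The constants may now depend on $M$ and on an arbitrary time horizon $T$. In both cases $t_2=t_1$ and $t_2>t_1$, we know that $t_2\to0$ and that, at time $t_2$,
\begin{equation}\label{start}
|s|+|b-1|\le C\sqrt\ep,\qquad\pm w\ge1-q_1\ \text{ on any given compact subset of }\om_0^\pm .
\end{equation}

\subsection{Estimates on the multiplier}

For $t\ge t_2$ we have $\E\le C\ep$, hence $|\mu|\le C\sqrt\ep$. Since $\alpha$ and $\beta$ solve $\dot y=f(y)-\mu$, they remain within $C\sqrt\ep$ of $-1$ and $1$. In particular $|s|+|\Xi|\le C\sqrt\ep$ for all $t\ge t_2$.

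The function $u-u^3/3$ is bounded in $L^\infty(t_2,\infty;BV)$ and in $C^{1/2}([t_2,\infty);L^1)$, by the energy estimate and the Cauchy-Schwarz inequality. As in \cite{BK}, a subsequence of $u(\cdot,\max(t,t_2))$ converges in $C_{loc}([0,\infty);L^1)$ to a function $\tilde u$ with the stated regularity. By \eqref{start}, $\tilde u(\cdot,0)=\pm1$ in $\om_0^\pm$.

To bound $\mu$ we argue as in \cite{BrSt,Che2}. Let $X$ be a vector field tangent to $\partial\om$. Multiplying \eqref{RS} by $\ep X\cdot\nabla u$ and integrating by parts, we get
$$
\frac{|\mu|}\ep\Big|\int u\operatorname{div}X\Big|\le C\|X\|_{C^1}\big(1+\sqrt\ep\,\|u_t\|_{L^2}\big).
$$
We choose $X=\nabla\Delta^{-1}(e^{\eta\Delta}u-m)$, where $\Delta$ is the Neumann Laplacian. Functions with $\E\le C\ep$ are close in $L^2$ to a compact family of functions with values $\pm1$. For a small fixed $\eta$ we thus have $\int u\operatorname{div}X\ge(1-m^2)/2$ and $\|X\|_{C^1}\le C$. It follows that $\int_{t_2}^T\mu^2dt\le C\ep^2$.

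The equations for $\alpha$ and $\beta$ are linearly damped near $-1$ and $1$, so they give $\int_{t_2}^Ts^2dt\le C\ep^2$. Together with $\frac d{d\tau}(1-b^2)=-2b^2(1-b^2)+6b^2s^2$, this yields
\begin{equation}\label{L2}
\int_{t_2}^T\lambda_\ep^2\,dt\le C,\qquad\int_{t_2}^T\big(|1-b^2|+|\Xi|\big)\,dt\le C\ep^2 .
\end{equation}
We set $\lambda_\ep=0$ on $[0,t_2)$. Along a further subsequence, $\lambda_\ep\rightharpoonup\lambda$ in $L^2_{loc}([0,\infty))$, and $\Lambda_\ep(t):=\int_0^t\lambda_\ep$ tends to $\Lambda(t)$ locally uniformly.

\subsection{The two phases fill the domain}

Let $z:=\sqrt2\,\ep\phi$. By Lemma \ref{l:grad}, $k:=1+C\ep^2-|\nabla z|^2$ is nonnegative. Since $w$ changes sign, $z$ is bounded. By \eqref{phi} and \eqref{L2},
$$
z_t=\Delta z+\frac{\sqrt2}\ep\,wk+E(t),\qquad\int_{t_2}^T|E|\,dt\le C .
$$
The energy estimate also gives $|\{|z|\le\ep\}|\le C\ep$.

Let $g:\R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,0]$, equal to $z/\ep$ on $[0,\ep]$, and nonincreasing on $[\ep,\infty)$. Let $\hat g$ be its primitive vanishing at $0$. We multiply the equation by $\psi g(z)$, where $0\le\psi\in C^1(\overline\om)$, and obtain
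\begin{equation}\label{test}
\frac d{dt}\int\psi\,\hat g(z)\ge\int_{\{z>\ep\}}\psi\Big(|g'(z)|\,|\nabla z|^2+\frac c\ep\,g(z)k\Big)-C\|\psi\|_{C^1}(1+|E|).
\end{equation}

First take $g=1$ on $[\ep,\infty)$, so that $\hat g(z)=\max(z,0)+\mathcal O(\ep)$. By \eqref{test}, $\int\psi\hat g(z)$ has uniformly bounded variation on $[t_2,T]$. The same argument applies to $-z$. We use Helly's theorem for a countable dense family of functions $\psi$, together with the Lipschitz bound. Along a further subsequence, $z(\cdot,t)$ then converges uniformly to some $\bar z(\cdot,t)$, for every $t>0$.

Next take $\psi=1$, fix $\eta>0$, and let $g$ decrease linearly from $1$ to $0$ on $[\ep,2\eta]$. Since $|\nabla z|^2+k\ge1$, the integrand in \eqref{test} is at least $c/\eta$ on $\{\ep<z<\eta\}$. Arguing likewise for $-z$, we find $\int_{t_2}^T|\{|z|<\eta\}|\,dt\le C\eta$. By Fatou's lemma, $|\{\bar z(\cdot,t)=0\}|=0$ for almost every $t$.

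The subsequence is now fixed. For $t>0$, let $\om_t^\pm$ be the largest relatively open set in which $u(\cdot,t)\to\pm1$ locally uniformly. It contains $\{\pm\bar z(\cdot,t)>0\}$. Hence $\om_t^+\cup\om_t^-$ has full measure for almost every $t$, and the conservation of mass gives property (a) of Definition \ref{d:flow}.

\subsection{Comparison with smooth fronts}

Let $\varphi$ be as in Definition \ref{d:flow} (b), with $\{\varphi(\cdot,t_0)\ge0\}\subset\om_{t_0}^\pm$. Choose $\eta>0$ so small that the conditions on $\varphi$ hold on $\{|\varphi|\le5\eta\}$, and that $\{\varphi(\cdot,t_0)\ge-5\eta\}\subset\om_{t_0}^\pm$.

We define $q,\omega$ by \eqref{q}, starting from $q=q_1$ at the time $t_0^\ep:=\max(t_0,t_2)$. Then
$$
q\le q_1e^{-c_0^2(t-t_0^\ep)/\ep^2}+C\sqrt\ep,
$$
and $\omega\le C\ep$ by \eqref{L2}. Let $\vartheta$ be a smooth function with $0\le\vartheta'\le1$, equal to the identity on $[-\eta,\eta]$, and locally constant outside $(-2\eta,2\eta)$. We set
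$$
\zeta:=\vartheta\big(\varphi+2\eta\pm(\Lambda_\ep-\Lambda)-\omega\big).
$$
For small $\ep$, $\zeta$ is locally constant outside $\{|\varphi|<5\eta\}$, it is of class $C^{2,1}$, and $\partial_\nu\zeta\le0$. Where $|\zeta|<\eta$ we have $|\nabla\zeta|=1$ and
$$
\zeta_t-\Delta\zeta=\partial_t(\varphi\mp\Lambda)-\Delta\varphi\pm\lambda_\ep-\omega'\le\pm\lambda_\ep-\omega' .
$$
The initial condition of Lemma \ref{l:barrier} holds by the definition of $\om_{t_0}^\pm$ if $t_0>0$, and by \eqref{start} if $t_0=0$. Since $\zeta\ge\eta$ on $\{\varphi>-\eta/2\}$, the lemma shows that $u(\cdot,t)\to\pm1$ uniformly on this set for each $t\in(t_0,t_0']$. This proves property (b), and hence Theorem \ref{t:conv} (i).

\subsection{Proof of Theorem \ref{t:conv} (ii)}

Let $d^*(\cdot,t)$ be the signed distance to $\Gamma_t^*$, positive on the side issued from $\om_0^+$, and let $\lambda^*$ be the multiplier of this flow. There are $\delta_0,C_2>0$ such that $d^*$ is smooth and
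$$
|d^*_t-\Delta d^*-\lambda^*|\le C_2|d^*|\qquad\text{in }\{|d^*|<\delta_0\}\subset\om\times[0,T].
$$
Given a generalized solution, set $\gamma(t):=\int_0^t(\lambda-\lambda^*)$. For a small $\eta_0>0$, let $\eta(t)$ solve
$$
\eta'=2C_2(|\gamma|+\eta),\qquad\eta(0)=\eta_0 .
$$
As long as $|\gamma|+\eta<\delta_0$, the functions $\varphi^\pm:=\pm(d^*+\gamma)-\eta$ are admissible in Definition \ref{d:flow} (b). Indeed, on their zero sets $|d^*|\le|\gamma|+\eta$, so that
$$
\partial_t(\varphi^\pm\mp\Lambda)-\Delta\varphi^\pm\le C_2(|\gamma|+\eta)-\eta'<0 .
$$
Therefore $\{\pm d^*\ge\eta\mp\gamma\}\subset\om_t^\pm$. The sets $\{\pm d^*(\cdot,t)>0\}$ have measure $(1\pm m)/2$, so property (a) forces $|\gamma|\le\eta$. Hence $\eta\le\eta_0e^{4C_2t}$, and for small $\eta_0$ the argument covers the whole interval $[0,T]$.

Letting $\eta_0\to0$, we obtain $\gamma=0$ and $\{\pm d^*(\cdot,t)>0\}\subset\om_t^\pm$. Equality holds because the sets $\om_t^\pm$ are open and disjoint. The limit on $(0,T]$ thus does not depend on the subsequence, which completes the proof. \qed

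\begin{thebibliography}{99}

\bibitem{AA} M.~Alfaro and P.~Alifrangis, {\it Convergence of a mass conserving Allen-Cahn equation whose Lagrange multiplier is nonlocal and local}, Interfaces Free Bound. {\bf 16} (2014), 243--268.

\bibitem{AHM} M.~Alfaro, D.~Hilhorst and H.~Matano, {\it The singular limit of the Allen-Cahn equation and the FitzHugh-Nagumo system}, J. Differential Equations {\bf 245} (2008), 505--565.

\bibitem{BaSe} J.~M.~Ball and Y.~\c{S}eng\"ul, {\it Quasistatic nonlinear viscoelasticity and gradient flows}, J. Dynam. Differential Equations {\bf 27} (2015), 405--442.

\bibitem{BaSo} G.~Barles and P.~E.~Souganidis, {\it A new approach to front propagation problems: theory and applications}, Arch. Rational Mech. Anal. {\bf 141} (1998), 237--296.

\bibitem{BB} M.~Brassel and E.~Bretin, {\it A modified phase field approximation for mean curvature flow with conservation of the volume}, Math. Methods Appl. Sci. {\bf 34} (2011), 1157--1180.

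\bibitem{BK} L.~Bronsard and R.~V.~Kohn, {\it Motion by mean curvature as the singular limit of Ginzburg-Landau dynamics}, J. Differential Equations {\bf 90} (1991), 211--237.

\bibitem{BrSt} L.~Bronsard and B.~Stoth, {\it Volume-preserving mean curvature flow as a limit of a nonlocal Ginzburg-Landau equation}, SIAM J. Math. Anal. {\bf 28} (1997), 769--807.

\bibitem{Che} X.~Chen, {\it Generation and propagation of interfaces for reaction-diffusion equations}, J. Differential Equations {\bf 96} (1992), 116--141.

\bibitem{Che2} X.~Chen, {\it Global asymptotic limit of solutions of the Cahn-Hilliard equation}, J. Differential Geom. {\bf 44} (1996), 262--311.

\bibitem{CHL} X.~Chen, D.~Hilhorst and E.~Logak, {\it Mass conserving Allen-Cahn equation and volume preserving mean curvature flow}, Interfaces Free Bound. {\bf 12} (2010), 527--549.

\bibitem{ESS} L.~C.~Evans, H.~M.~Soner and P.~E.~Souganidis, {\it Phase transitions and generalized motion by mean curvature}, Comm. Pure Appl. Math. {\bf 45} (1992), 1097--1123.

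\bibitem{FM} P.~C.~Fife and J.~B.~McLeod, {\it The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. {\bf 65} (1977), 335--361.

\bibitem{HMNW1} D.~Hilhorst, H.~Matano, T.~N.~Nguyen and H.~Weber, {\it On the large time behavior of the solutions of a nonlocal ordinary differential equation with mass conservation}, J. Dynam. Differential Equations {\bf 28} (2016), 707--731.

\bibitem{HMNW2} D.~Hilhorst, H.~Matano, T.~N.~Nguyen and H.~Weber, {\it Generation of interface for solutions of the mass conserved Allen-Cahn equation}, SIAM J. Math. Anal. {\bf 52} (2020), 2624--2654.

\bibitem{Ilm} T.~Ilmanen, {\it Convergence of the Allen-Cahn equation to Brakke's motion by mean curvature}, J. Differential Geom. {\bf 38} (1993), 417--461.

\bibitem{KK} I.~Kim and D.~Kwon, {\it Volume preserving mean curvature flow for star-shaped sets}, arXiv:1808.04922.

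\bibitem{KL} M.~Kroemer and T.~Laux, {\it Quantitative convergence of the nonlocal Allen-Cahn equation to volume-preserving mean curvature flow}, arXiv:2309.12409.

\bibitem{LS} T.~Laux and T.~M.~Simon, {\it Convergence of the Allen-Cahn equation to multiphase mean curvature flow}, Comm. Pure Appl. Math. {\bf 71} (2018), 1597--1647.

\bibitem{Oka} K.~Okada, {\it Intermediate dynamics of internal layers for a nonlocal reaction-diffusion equation}, Hiroshima Math. J. {\bf 35} (2005), 263--308.

\bibitem{RS} J.~Rubinstein and P.~Sternberg, {\it Nonlocal reaction-diffusion equations and nucleation}, IMA J. Appl. Math. {\bf 48} (1992), 249--264.

\bibitem{Tak} K.~Takasao, {\it The existence of a weak solution to volume preserving mean curvature flow in higher dimensions}, Arch. Ration. Mech. Anal. {\bf 247} (2023), Paper No.~52.

\end{thebibliography}
\end{document}
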